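\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\bG{\mathbf{G}}
\newcommand\bV{\mathbf{V}}
\newcommand\bp{\mathbf{p}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand\BL{\operatorname{BL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\subjclass[2020]{42B37, 43A25, 94A17}
\keywords{Brascamp--Lieb inequalities, Fourier duality, entropy, supermodularity}
\title[A short proof of discrete Brascamp--Lieb duality]{A short proof of Fourier duality in the discrete Brascamp--Lieb inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bennett and Jeong proved that a Brascamp--Lieb datum on finitely-generated abelian groups has the same constant as its Fourier dual. The purpose of this note is to give a short, self-contained proof of their theorem. We show that entropy on a discrete group and entropy on a compact group give rise to the same kind of supermodular function on a lattice of subgroups. One elementary proposition about such functions then settles the finiteness and the value of both constants, without induction, critical subgroups or multilinear interpolation.
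\end{abstract}

\maketitle

\section{Background and results}

The discrete Brascamp--Lieb inequality is the estimate
\begin{equation}\label{BLd}
\Big|\sum_{x\in H}\prod_{j=1}^m f_j(x_j)\Big|\le \BL_{\bG}(H,\bp)\prod_{j=1}^m\|f_j\|_{L^{p_j}(G_j)},
\end{equation}
in which $G_1,\dots,G_m$ are discrete abelian groups with counting measure, $H$ is a subgroup of $\bG=G_1\times\cdots\times G_m$, and $\bp=(p_j)\in[1,\infty]^m$. Its Fourier dual involves the annihilator $H^\perp\le\widehat{\bG}$ and the conjugate exponents $\bp'=(p_j')$, and reads
\begin{equation}\label{BLc}
\Big|\int_{H^\perp}\prod_{j=1}^m g_j(\xi_j)\,d\xi\Big|\le \BL_{\widehat{\bG}}(H^\perp,\bp')\prod_{j=1}^m\|g_j\|_{L^{p_j'}(\widehat G_j)}.
\end{equation}
In each case $\BL$ denotes the optimal constant, which may be infinite. We use the conventions of \cite{BJ}: compact groups carry Haar probability measure, and $L^\infty$ norms are read as suprema. The two forms are linked by the Poisson formula
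\begin{equation}\label{poisson}
\sum_{x\in H}\prod_{j=1}^m f_j(x_j)=\int_{H^\perp}\prod_{j=1}^m\widehat f_j(\xi_j)\,d\xi,
\qquad \widehat f_j(\xi_j)=\sum_{y\in G_j}f_j(y)\overline{\xi_j(y)},
\end{equation}
which for finitely supported $f_j$ is just the orthogonality of characters.

Motivated by a euclidean duality principle from \cite{BBBCF}, Bennett and Jeong established the following.

\begin{theorem}[{\cite[Theorem 1.2]{BJ}}]\label{main}
For any finitely-generated abelian groups $G_1,\dots,G_m$, any subgroup $H\le\bG$ and any $\bp\in[1,\infty]^m$,
\[
\BL_{\bG}(H,\bp)=\BL_{\widehat{\bG}}(H^\perp,\bp').
\]
\end{theorem}

The proof in \cite{BJ} evaluates the two constants separately. For \eqref{BLd} it quotes the finiteness criterion of Bennett, Carbery, Christ and Tao \cite{BCCT}, and the sharp constants found by Christ, Demmel, Knight, Scanlon and Yelick \cite{CDKSY} and by Christ \cite{Ch}. For \eqref{BLc} it develops a parallel theory. These arguments go by induction, factorising through critical subgroups and interpolating between the extreme points of a polytope of exponents. The two finiteness criteria are then shown to be equivalent, and finally extremisers are matched using \eqref{poisson}.

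Bennett and Cowling \cite{BC} have since extended the duality to locally compact abelian groups, building on the results just listed. Some parts of the theory are known to have shorter proofs. Finite groups may be treated by repeatedly convolving an extremiser \cite[Section 6.2]{BJ}, and Brakensiek, Chen, Dhar and Zhang \cite[Section 6]{BCDZ} give a streamlined entropy version of the critical subspace induction for vector spaces.

Here we prove Theorem \ref{main} in full, including infinite constants and endpoint exponents, without using any earlier result on Brascamp--Lieb inequalities. Beyond basic harmonic analysis on abelian groups we need only Jensen's inequality and the first properties of Shannon entropy.

\subsection*{Overview of the proof of Theorem \ref{main}}
Let $M$ be the smaller of the two constants. By \eqref{poisson}, a single family of Fej\'er-type functions tests \eqref{BLd} and \eqref{BLc} at once, and yields inequalities for the ranks and orders of subgroups (Lemma \ref{test}). We show that these inequalities imply both \eqref{BLd} and \eqref{BLc} with constant $M$. To do so we regard entropy as a supermodular function on the subgroups of $H$ in the first case, and of $\bG/H$ in the second. Proposition \ref{transfer}, whose proof takes half a page, passes from ranks and orders to such functions. It takes the place of all of the inductions mentioned above.

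Several of the ingredients are borrowed. The reduction of Brascamp--Lieb inequalities to entropy inequalities is due to Carlen, Lieb and Loss \cite{CLL} and Carlen and Cordero-Erausquin \cite{CCE}. Testing on large boxes is the usual route to rank conditions (see \cite{BCCT}), and intersecting $H$ with product subgroups is how such conditions are dualised in \cite{BJ}. The proof of Proposition \ref{transfer} uses a standard device from combinatorial optimisation, namely the comparison of maximisers of a supermodular function depending on a parameter; see Topkis \cite{Top} and Fujishige's survey of principal partitions \cite{Fuj}. The same device underlies Harder--Narasimhan filtrations, as in \cite[Section 1.3]{BdS}. Our contribution is to apply it to entropy on both sides of the duality.

\subsection*{Structure of the paper}
Section \ref{examples} introduces the relevant class of supermodular functions and the two examples that we need. In Section \ref{proofmain} we state Proposition \ref{transfer} and deduce Theorem \ref{main}. The proposition is proved in Section \ref{prooftransfer}, and Section \ref{further} contains some closing remarks.

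\section{Admissible functions on subgroups: two examples}\label{examples}

Let $Q$ be a finitely-generated abelian group. We call a real-valued function $u$ on the set of subgroups of $Q$ \emph{admissible} if it takes finitely many values and
\begin{itemize}
\item[(i)] $0=u(\{0\})\le u(V)\le u(W)$ whenever $V\le W$;
\item[(ii)] $u(V)+u(W)\le u(V\cap W)+u(V+W)$ for all $V,W$;
\item[(iii)] $u(V)\le\log|V|$ whenever $V$ is finite.
\end{itemize}

\subsection*{Entropy on $Q$}
Let $X$ be a random element of $Q$ taking finitely many values, and let $h$ denote Shannon entropy. Then
\begin{equation}\label{ud}
u(V)=h(X)-h(X\bmod V)=h(X\mid X\bmod V)
\end{equation}
is admissible. Indeed, $u(V)$ depends only on how the cosets of $V$ partition the range of $X$, so $u$ takes finitely many values, and (i) and (iii) are clear. For (ii), let $Y,Z,S$ be the reductions of $X$ modulo $V$, $W$, $V+W$ respectively. Since $S$ is a function of $Y$ and also of $Z$, the inequality $h(Y,Z\mid S)\le h(Y\mid S)+h(Z\mid S)$ says that $h(Y,Z)+h(S)\le h(Y)+h(Z)$. This is (ii), because $h(Y,Z)=h(X\bmod V\cap W)$.

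\subsection*{Entropy on $\widehat Q$}
Let $\rho$ be a strictly positive trigonometric polynomial on $\widehat Q$ with $\int\rho=1$. For $V\le Q$ let $\rho_V>0$ be the average of $\rho$ over the cosets of $V^\perp\le\widehat Q$. Equivalently, $\rho_V$ is obtained by deleting from $\rho$ the frequencies outside $V$. Thus $\rho_{\{0\}}=1$, $\rho_Q=\rho$, $(\rho_W)_V=\rho_{V\cap W}$, and
\begin{equation}\label{avg}
\int\rho\,\psi=\int\rho_V\,\psi\qquad\text{for all continuous $V^\perp$-invariant $\psi$.}
\end{equation}
We claim that
\begin{equation}\label{uc}
u(V)=\int\rho\log\rho_V
\end{equation}
is admissible. It takes finitely many values since $\rho$ has finitely many frequencies. The Fourier coefficients of $\rho$ have modulus at most $1$, so $\rho_V\le|V|$, which gives (iii). If $V\le W$ then Jensen's inequality and \eqref{avg} give
\[
u(V)-u(W)\le\log\int\rho\,\frac{\rho_V}{\rho_W}=\log\int\rho_V=0,
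\]
proving (i). In the same way, for arbitrary $V$ and $W$,
\[
u(V)+u(W)-u(V\cap W)-u(V+W)
\le\log\int\rho\,\frac{\rho_V\,\rho_W}{\rho_{V\cap W}\,\rho_{V+W}}
=\log\int\rho_W\,\frac{\rho_V}{\rho_{V\cap W}}.
\]
By \eqref{avg}, applied to $\rho_W$, the last integral equals $\int\rho_V=1$. This proves (ii).

\section{Proof of Theorem \ref{main}}\label{proofmain}

We measure the size $\ell(V)$ of a finitely-generated abelian group $V$ in two ways, and use a parameter $\epsilon$ to treat them together:
\begin{itemize}
\item[(R)] $V$ is arbitrary, $\ell(V)=\rank V$ and $\epsilon=0$;
\item[(F)] $V$ is finite, $\ell(V)=\log|V|$ and $\epsilon=1$.
\end{itemize}
In case (F), statements about all subgroups refer to finite subgroups only. In both cases $\ell\ge0$ and $\ell(V)=\ell(W)+\ell(V/W)$ for $W\le V$. In particular, $\ell$ is nondecreasing and
\begin{equation}\label{modular}
\ell(V)+\ell(W)=\ell(V\cap W)+\ell(V+W).
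\end{equation}

\begin{proposition}\label{transfer}
Let $(K_j)$ be a finite family of subgroups of a finitely-generated abelian group $Q$, and let $c_j\ge0$ and $c,\gamma\in\mathbb R$. Suppose that, in both cases \textup{(R)} and \textup{(F)},
\begin{equation}\label{hyp}
\sum_j c_j\,\ell(K_j\cap V)\le c\,\ell(V)+\epsilon\gamma\qquad\text{for all }V\le Q.
\end{equation}
Then every admissible function $u$ satisfies
\[
\sum_j c_j\,u(K_j)\le c\,u(Q)+\gamma.
\]
\end{proposition}

We defer the proof to Section \ref{prooftransfer}. For the rest of this section we write $s_j=1/p_j$, $t_j=1-s_j=1/p_j'$ and
\[
M=\min\big\{\BL_{\bG}(H,\bp),\,\BL_{\widehat{\bG}}(H^\perp,\bp')\big\}.
\]
Taking $f_j=\chi_{\{0\}}$ and $g_j=1$ shows that $M\ge1$. If $M=\infty$ then both constants are infinite and Theorem \ref{main} holds, so we assume that $M<\infty$.

\begin{lemma}\label{test}
In both cases \textup{(R)} and \textup{(F)}, every product $\bV=V_1\times\cdots\times V_m$ of subgroups $V_j\le G_j$ satisfies
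\begin{equation}\label{sub}
\ell(H\cap\bV)\le\sum_{j=1}^m s_j\,\ell(V_j)+\epsilon\log M.
\end{equation}
\end{lemma}

\begin{proof}
Given finite nonempty sets $E_j\subset G_j$, let $f_j=|E_j|^{-1}\chi_{E_j}*\chi_{-E_j}$, so that $\widehat f_j=|E_j|^{-1}|\widehat{\chi}_{E_j}|^2$. Then
\[
\|f_j\|_\infty=\|\widehat f_j\|_1=1\qquad\text{and}\qquad\|f_j\|_1=\|\widehat f_j\|_\infty=|E_j|,
\]
so $\|f_j\|_{p_j}$ and $\|\widehat f_j\|_{p_j'}$ are both at most $|E_j|^{s_j}$. Whichever of \eqref{BLd} and \eqref{BLc} has constant $M$, we conclude with the help of \eqref{poisson} that
\begin{equation}\label{fejer}
\sum_{x\in H}\prod_{j=1}^m f_j(x_j)\le M\prod_{j=1}^m|E_j|^{s_j}.
\end{equation}
In case (F) take $E_j=V_j$. Then $f_j=\chi_{V_j}$, and \eqref{fejer} is \eqref{sub}.

In case (R) identify $V_j$ with $\Z^{r_j}\times F_j$, where $F_j$ is finite, and take $E_j=\{1,\dots,N\}^{r_j}\times F_j$. Then $f_j\ge2^{-r_j}$ at all points of $V_j$ whose integer coordinates lie in $[-N/2,N/2]$. Fix $r=\rank(H\cap\bV)$ independent elements of $H\cap\bV$. For some $\delta>0$ independent of $N$, their integer combinations with coefficients in $[0,\delta N]$ have all integer coordinates in that interval. Hence \eqref{fejer} gives $N^r\lesssim N^{\sum_j s_jr_j}$, and \eqref{sub} follows on letting $N\to\infty$.
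\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to show that each of the two constants is at most $M$.

\medskip\noindent\emph{The discrete constant.}
Let $\pi_j:H\to G_j$ be the coordinate maps, and take $Q=H$ and $K_j=\ker\pi_j$. Any $V\le H$ lies in the product of the groups $V_j=\pi_j(V)$, and $\ell(V_j)=\ell(V)-\ell(K_j\cap V)$. So Lemma \ref{test} gives
\[
\ell(V)\le\sum_j s_j\big(\ell(V)-\ell(K_j\cap V)\big)+\epsilon\log M.
\]
This is \eqref{hyp} with $c_j=s_j$, $c=\sum_js_j-1$ and $\gamma=\log M$. By Proposition \ref{transfer}, every admissible $u$ satisfies
\begin{equation}\label{entd}
u(H)\le\sum_j s_j\big(u(H)-u(K_j)\big)+\log M.
\end{equation}

In proving \eqref{BLd} we may assume, by monotone convergence, that the $f_j$ are nonnegative and finitely supported, and that the left-hand side $I$ is positive. Let $X=(X_j)$ be the random element of $H$ with law $I^{-1}\prod_jf_j(x_j)$. For the function \eqref{ud}, inequality \eqref{entd} reads $h(X)\le\sum_js_jh(X_j)+\log M$. Therefore
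\[
\log I=h(X)+\sum_j\E\log f_j(X_j)\le\log M+\sum_j\big(s_jh(X_j)+\E\log f_j(X_j)\big).
\]
The $j$th summand is at most $\log\|f_j\|_{p_j}$. This is clear if $s_j=0$. Otherwise, writing $\nu_j$ for the law of $X_j$, the summand equals $s_j\,\E\log\big(f_j(X_j)^{p_j}/\nu_j(X_j)\big)$, and Jensen's inequality gives the bound. Hence $\BL_{\bG}(H,\bp)\le M$.

\medskip\noindent\emph{The compact constant.}
Now take $Q=\bG/H$, so that $\widehat Q=H^\perp$. Let $q:\bG\to Q$ be the quotient map, regard $G_j$ as a subgroup of $\bG$, and set $K_j=q(G_j)$ and $J=\{j:t_j>0\}$. Given $V\le Q$, let $V_j=G_j\cap q^{-1}(V)$ for $j\in J$, and $V_j=\{0\}$ otherwise. Then $q(\bV)\le V$, so by Lemma \ref{test},
\begin{equation}\label{dualsub}
\ell(V)\ge\ell(q(\bV))=\sum_j\ell(V_j)-\ell(H\cap\bV)\ge\sum_{j\in J}t_j\,\ell(V_j)-\epsilon\log M,
\end{equation}
provided in case (F) that the $V_j$ are finite. Case (R) with $V=\{0\}$ shows that $k_j:=|G_j\cap H|$ is finite for $j\in J$. For such $j$ the map $q$ sends $V_j$ onto $K_j\cap V$ with kernel $G_j\cap H$. So the proviso is satisfied, and
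\[
\ell(V_j)=\ell(K_j\cap V)+\epsilon\log k_j.
\]
Thus \eqref{dualsub} is \eqref{hyp} for the family $(K_j)_{j\in J}$, with $c_j=t_j$, $c=1$ and $\gamma=\log M-\sum_{j\in J}t_j\log k_j$. By Proposition \ref{transfer}, every admissible $u$ satisfies
\begin{equation}\label{entc}
\sum_{j\in J}t_j\big(u(K_j)+\log k_j\big)\le u(Q)+\log M.
\end{equation}

For $j\in J$ the projection of $H^\perp$ to $\widehat G_j$ is a closed subgroup with annihilator $G_j\cap H$, and so has index $k_j$. Consequently
\begin{equation}\label{push}
\int_{H^\perp}g(\xi_j)\,d\xi\le k_j\int_{\widehat G_j}g\qquad\text{for all measurable }g\ge0.
\end{equation}
In proving \eqref{BLc} we may assume that $g_j\ge0$, and that $g_j=1$ for $j\notin J$, since then $p_j'=\infty$. For $j\in J$ we can approximate $g_j$ by strictly positive trigonometric polynomials, in $L^{p_j'}$ and almost everywhere. By \eqref{push} the convergence also holds almost everywhere on $H^\perp$, so by Fatou's lemma we may assume that $g_j$ is such a polynomial.

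Let $I$ be the left-hand side of \eqref{BLc}, let $\rho(\xi)=I^{-1}\prod_jg_j(\xi_j)$, and define $u$ by \eqref{uc}. With all integrals taken over $H^\perp$, inequality \eqref{entc} gives
\[
\log I=\sum_{j\in J}\int\rho\log g_j-u(Q)\le\log M+\sum_{j\in J}t_j\int\rho\log\frac{g_j^{p_j'}}{k_j\,\rho_{K_j}}.
\]
The function $\xi\mapsto g_j(\xi_j)$ is $K_j^\perp$-invariant. By Jensen's inequality, \eqref{avg} and \eqref{push}, the $j$th summand on the right is therefore at most
\[
t_j\log\int\rho\,\frac{g_j^{p_j'}}{k_j\,\rho_{K_j}}=t_j\log\Big(\frac1{k_j}\int g_j^{p_j'}\Big)\le\log\|g_j\|_{L^{p_j'}(\widehat G_j)}.
\]
Hence $\BL_{\widehat{\bG}}(H^\perp,\bp')\le M$.
\end{proof}

\subsubsection*{Remark}
The only property of $M$ used in the last proof is \eqref{sub}, so we have also computed the common constant. It is infinite if case (R) of \eqref{sub} fails for some $\bV$. Otherwise it is the maximum of $|H\cap\bV|\prod_j|V_j|^{-1/p_j}$ over all finite subgroups $V_j\le G_j$. This is an equivalent form of the descriptions of the two constants in \cite{BCCT,CDKSY,Ch} and \cite[Theorem 4.2]{BJ}.

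\section{Proof of Proposition \ref{transfer}}\label{prooftransfer}

Fix one of the cases (R) and (F). For any subgroup $K\le Q$ and $\lambda\ge0$ define
\[
\phi_K(\lambda)=\max_{V\le K}\big(u(V)-\lambda\,\ell(V)\big),
\]
where in case (F) the maximum is over the finite subgroups $V$ of $K$. Since the torsion subgroup $T$ of $Q$ is finite, in either case only finitely many affine functions of $\lambda$ occur here. So $\phi_K$ is continuous and piecewise linear. Away from the finitely many points where two of these affine functions cross, $-\phi_K'(\lambda)=\ell(V)$ for \emph{every} maximiser $V$.

Fix $\lambda>0$ away from those points, and let $V$ and $W$ be maximisers for $\phi_Q(\lambda)$ and $\phi_K(\lambda)$ respectively. By (ii) and \eqref{modular}, followed by the maximality of $V$, the function $w=u-\lambda\ell$ satisfies
\[
w(W\cap V)\ge w(W)+w(V)-w(W+V)\ge w(W).
\]
Thus $W\cap V$ is also a maximiser for $\phi_K(\lambda)$, and so
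\[
-\phi_K'(\lambda)=\ell(W\cap V)\le\ell(K\cap V),\qquad\text{while}\qquad-\phi_Q'(\lambda)=\ell(V).
\]
We apply this to each $K=K_j$, with the same $V$. By \eqref{hyp}, the function $\Phi=\sum_jc_j\phi_{K_j}-c\,\phi_Q$ satisfies $-\Phi'\le\epsilon\gamma$ outside a finite set, and hence
\begin{equation}\label{mono}
\Phi(0)\le\Phi(\lambda)+\epsilon\gamma\lambda\qquad\text{for all }\lambda\ge0.
\end{equation}

In case (R) we have $\phi_K(0)=u(K)$ by (i). If $\lambda>u(Q)$ then subgroups of positive rank give negative values, so $\phi_K(\lambda)=u(K\cap T)$. In case (F) we have $\phi_K(0)=u(K\cap T)$ by (i), and $\phi_K(1)=0$ by (iii). Using \eqref{mono} once in each case, we obtain
\[
\sum_jc_j\,u(K_j)-c\,u(Q)\le\sum_jc_j\,u(K_j\cap T)-c\,u(T)\le\gamma,
\]
as required.\qed

\section{Further remarks}\label{further}

\subsection{Arbitrary discrete abelian groups}
Finite generation is easily removed from Theorem \ref{main}, in agreement with \cite{BC}. In this generality we take the inputs in \eqref{BLc} to be continuous. Given finitely-generated subgroups $G_j'\le G_j$, put $\bG'=\prod_jG_j'$ and $H'=H\cap\bG'$. Since $\bG'/H'$ embeds in $\bG/H$, restriction of characters maps $H^\perp$ onto the annihilator of $H'$ in the dual of $\bG'$, preserving Haar probability measure. Now \eqref{BLd} may be tested on finitely supported functions, and \eqref{BLc} on trigonometric polynomials. So each constant is the supremum over $\bG'$ of the corresponding constant for $H'\le\bG'$, and the two suprema agree by Theorem \ref{main}.

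\subsection{Groups with a euclidean factor}
Our argument does not recover the euclidean duality of \cite{BBBCF}, or the general theorem of \cite{BC}. Those results include the sharp form of Young's convolution inequality, whose constant is determined by gaussians and is not detected by the ranks and orders of subgroups.

\begin{thebibliography}{99}

\bibitem{BBBCF}
J. Bennett, N. Bez, S. Buschenhenke, M. G. Cowling and T. C. Flock,
\emph{On the nonlinear Brascamp--Lieb inequality},
Duke Math. J. \textbf{169} (2020), 3291--3338.

\bibitem{BCCT}
J. Bennett, A. Carbery, M. Christ and T. Tao,
\emph{Finite bounds for H\"older--Brascamp--Lieb multilinear inequalities},
Math. Res. Lett. \textbf{17} (2010), 647--666.

\bibitem{BC}
J. Bennett and M. G. Cowling,
\emph{Brascamp--Lieb inequalities on locally compact abelian groups},
arXiv:2412.11514.

\bibitem{BJ}
J. Bennett and E. Jeong,
\emph{Fourier duality in the Brascamp--Lieb inequality},
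Math. Proc. Cambridge Philos. Soc. \textbf{173} (2022), 387--409. Numbering refers to arXiv:2011.13762.

\bibitem{BCDZ}
J. Brakensiek, Y. Chen, M. Dhar and Z. Zhang,
\emph{Combinatorial bounds for list recovery via discrete Brascamp--Lieb inequalities},
arXiv:2510.13775.

\bibitem{BdS}
E. Breuillard and N. de Saxc\'e,
\emph{A subspace theorem for manifolds},
arXiv:2101.04055.

\bibitem{CCE}
E. A. Carlen and D. Cordero-Erausquin,
\emph{Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities},
Geom. Funct. Anal. \textbf{19} (2009), 373--405.

\bibitem{CLL}
E. A. Carlen, E. H. Lieb and M. Loss,
\emph{A sharp analog of Young's inequality on $S^N$ and related entropy inequalities},
J. Geom. Anal. \textbf{14} (2004), 487--520.

\bibitem{Ch}
M. Christ,
\emph{The optimal constants in H\"older--Brascamp--Lieb inequalities for discrete Abelian groups},
arXiv:1307.8442.

\bibitem{CDKSY}
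M. Christ, J. Demmel, N. Knight, T. Scanlon and K. Yelick,
\emph{On H\"older--Brascamp--Lieb inequalities for torsion-free discrete Abelian groups},
arXiv:1510.04190.

\bibitem{Fuj}
S. Fujishige,
\emph{Theory of principal partitions revisited},
in Research Trends in Combinatorial Optimization, Springer, 2009, 127--162.

\bibitem{Top}
D. M. Topkis,
\emph{Minimizing a submodular function on a lattice},
Oper. Res. \textbf{26} (1978), 305--321.

\end{thebibliography}

\end{document}
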